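\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\DUC}{\mathfrak{D}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{A Robbin--Robinson Theorem\\ for Diffeomorphisms of Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

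\begin{document}
\maketitle

\begin{abstract}
Tikhomirov conjectured that every generalized-hyperbolic diffeomorphism
of a Banach space is structurally stable. We prove this, in every Banach
space, when the variational equation along each trajectory has
exponential dichotomies on both half-lines. This condition is automatic
in finite dimensions and, more generally, when the unstable dimension is
bounded. Without it, we show that a generalized-hyperbolic diffeomorphism
of a separable Banach space is conjugate to each small perturbation on an
invariant dense $G_\delta$ set containing all compact invariant sets. We
also prove structural stability of $\ell^p$ products of uniformly
generalized-hyperbolic factors of any fixed finite dimension. The
conjugacies are holonomies of a connection on the space of
pseudotrajectories. An example shows that, in general, not even a
semiconjugacy close to the identity can be chosen uniformly continuous.
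\end{abstract}

\section{Introduction}

By the theorem of Robbin and Robinson \cite{Robbin,Robinson}, Axiom~A
and strong transversality imply structural stability on a closed
manifold. Tikhomirov \cite{TikGH} proposed generalized hyperbolicity as
the counterpart of these conditions for diffeomorphisms of a Banach space
$\Bb$, and conjectured that it implies structural stability. The
splitting $\Bb=E^s_x\oplus E^u_x$ in his definition may be discontinuous,
and its invariance is expressed by inclusions. In \cite{TikDisc} he
constructed semiconjugacies in both directions for all such maps, and a
conjugacy for the infinite product of a Morse--Smale map of the line. He
proposed products of planar Morse--Smale maps with saddles as the next
test case.

We say that a generalized-hyperbolic diffeomorphism has \emph{finite
type} if, along each trajectory, the inclusions are strict only finitely
many times. Equivalently, each variational equation has exponential
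dichotomies on both half-lines. In finite dimensions this always holds.
Our main result is that finite type implies structural stability in
every Banach space (Theorem~\ref{thm:main}). We assume no compactness,
no regularity of the splitting, and nothing about the geometry of $\Bb$.
The stable and unstable spaces, and the jumps between them, may be
infinite-dimensional. In particular, the conjecture holds whenever the
unstable dimension is bounded (Corollary~\ref{cor:main}).

The same method applies without finite type. On a separable Banach space,
\emph{every} generalized-hyperbolic diffeomorphism is conjugate to each
small perturbation after a meager invariant set is removed on both sides.
No compact invariant set has to be removed (Theorem~\ref{thm:residual}).
We also settle the test case of \cite{TikDisc}, for factors of any fixed
finite dimension and for all $1\leq p\leq\infty$
(Theorem~\ref{thm:product}). We do not prove the conjecture in full
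generality.

The main difficulty is a lack of uniformity. On a compact manifold, local
solutions of the linearized equation can be glued by a finite Lipschitz
partition of unity, and the resulting Lipschitz estimates give
injectivity. In a Banach space we only have locally Lipschitz partitions.
This is not merely a technical obstacle: we construct a
generalized-hyperbolic map with arbitrarily small perturbations to which
there is no uniformly continuous semiconjugacy near the identity
(Theorem~\ref{thm:nonuniform}).

We therefore do not solve a cohomological equation. We deform each
trajectory of $f$ through trajectories of $f+t(g-f)$, $0\leq t\leq1$, and
require the velocity of the deformation to lie in the kernel of a
projection. This rule is reversible, so uniqueness of the deformation
gives a bijection. As for an ordinary differential equation, uniqueness
does not need small Lipschitz constants. They may depend on the
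trajectory and may even grow linearly along it. The projection is built
so that, along long hyperbolic stretches, the partition of unity does not
enter at all.

Section~\ref{sec:setting} contains the statements, the plan of the proofs
and the remaining questions. Sections~\ref{sec:prelim}
and~\ref{sec:symbols} construct the projections, and
Section~\ref{sec:paths} constructs the deformations. The stability
theorems are proved in Section~\ref{sec:conjugacies} and the
counterexamples in Section~\ref{sec:examples}.

\subsection{Context and related directions}

\textbf{Closed manifolds.}
The description of Axiom~A and strong transversality by the behavior of
variational equations on the two half-lines comes from the work of
Ma\~n\'e \cite{ManeAS} and Pliss \cite{Pliss}; see also \cite{PilTik}.
Tikhomirov \cite{TikEnd} recently used generalized hyperbolicity and
Lipschitz partitions of unity to characterize structurally stable
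endomorphisms of closed manifolds.

\textbf{Banach spaces.}
Generalized-hyperbolic linear operators \cite{BernardesEtal,CGP} are
structurally stable \cite{BernardesMessaoudi}. Stability under weaker
linear conditions is studied in \cite{MessaoudiEtal,DragicevicPituk}. For
nonlinear maps, \cite[Theorem~16]{TikGH} gives a conjugacy when the
splitting is uniformly continuous and $E^s_x\oplus Df(x)^{-1}E^u_{f(x)}$
is independent of $x$. Persistence of hyperbolic sets \cite{LaniWayda} and
stability of Morse--Smale maps on compact attractors \cite{HMO} concern
invariant subsets rather than the whole space.

\textbf{Sources of the method.}
Gluing local solutions by a partition of unity goes back to
\cite{Robbin}. For finite-time solutions and discontinuous splittings it
is done in \cite{TikDisc,TikEnd}. Trivializing a family by transport along
a path is the idea of Ehresmann \cite{Ehresmann} and Moser \cite{Moser}.
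Balancing growing Lipschitz constants against decaying influence is
familiar from infinite lattice systems \cite{LLL}. The averaging over a
discrete cube in Section~\ref{sec:examples} is in the spirit of Enflo
\cite{Enflo}.

\section{Setting and statements of the results}
\label{sec:setting}

\subsection{The global category and generalized hyperbolicity}

We follow the definitions of \cite{TikGH,TikDisc}. Let $\Bb$ be a real
Banach space with norm $\abs\cdot$. The class $\DUC(\Bb)$ consists of the
$C^1$-diffeomorphisms $f$ of $\Bb$ such that
\[
 \norm{Df(x)},\norm{Df(x)^{-1}}\leq R,\qquad
 \norm{Df(x)-Df(y)}\leq r(\abs{x-y}),\qquad x,y\in\Bb,
\]
for some $R\geq1$ and some nondecreasing function $r$ with $r(t)\to0$ as
$t\to0$. For $n\in\Zz$, we write $Df^n$ for the derivative of $f^n$.

\begin{defin}[Generalized hyperbolicity]
A map $f\in\DUC(\Bb)$ is \emph{generalized hyperbolic} if there are
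$C\geq1$, $\lambda\in(0,1)$ and projections $P_x,Q_x$ with ranges
$E^s_x,E^u_x$ such that, for all $x\in\Bb$ and $n\geq0$,
\begin{enumerate}[label=\textup{(GH\arabic*)},leftmargin=16mm]
\item $P_x+Q_x=\Id$ and $\norm{P_x},\norm{Q_x}\leq C$;
\item $Df(x)E^s_x\subseteq E^s_{f(x)}$ and
      $Df(x)^{-1}E^u_{f(x)}\subseteq E^u_x$;
\item $\norm{Df^n(x)|_{E^s_x}}\leq C\lambda^n$ and
      $\norm{Df^{-n}(x)|_{E^u_x}}\leq C\lambda^n$.
\end{enumerate}
The dependence of $P_x$ on $x$ is arbitrary.
\end{defin}

A \emph{$d$-perturbation} of $f$ is a map $g=f+\Delta$ with
$\norm\Delta_\infty\leq d$ and $\Lip(\Delta)\leq d$. If $Rd<1$, then
$g=(\Id+\Delta\circ f^{-1})\circ f$ is a bi-Lipschitz homeomorphism. The
map $f$ is \emph{structurally stable} if for every $\varepsilon>0$ there
is $d>0$ such that every $d$-perturbation $g\in\DUC(\Bb)$ admits a
homeomorphism $H$ of $\Bb$ with $g\circ H=H\circ f$ and
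$\norm{H-\Id}_\infty\leq\varepsilon$. In our theorems $g$ need not be
differentiable.

\subsection{Structural stability}

Define the \emph{transition set}
\[
 \Sigma:=\{x\in\Bb: Df(x)E^s_x\neq E^s_{f(x)}\}.
\]
If $x\notin\Sigma$, then $E^u_{f(x)}\subseteq Df(x)E^u_x$ are two
complements of $E^s_{f(x)}$, so they coincide. Thus
\begin{equation}\label{eq:commute}
 P_{f(x)}Df(x)=Df(x)P_x,\qquad x\notin\Sigma.
\end{equation}

\begin{defin}[Finite type]
A generalized-hyperbolic map $f$ has \emph{finite type} if the set
$\{n\in\Zz:f^n(x)\in\Sigma\}$ is finite for every $x\in\Bb$. No bound on
its size is required.
\end{defin}

\begin{thm}[Structural stability]
\label{thm:main}
Let $\Bb$ be any Banach space, and let $f\in\DUC(\Bb)$ be generalized
hyperbolic of finite type. There are $M,d_0>0$, depending only on
$C,\lambda,R,r$, such that every $d$-perturbation $g$ of $f$ with
$0<d\leq d_0$ admits a homeomorphism $H:\Bb\to\Bb$ satisfying
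\begin{equation}\label{eq:conj}
 g(H(x))=H(f(x)),\qquad \abs{H(x)-x}\leq Md
\end{equation}
for all $x\in\Bb$.
\end{thm}

The \emph{variational equation} of a point $x$ is
$v_{n+1}=Df(f^n(x))v_n$, $n\in\Zz$. It has an \emph{exponential dichotomy}
on a half-line if, on that half-line, there are projections satisfying
(GH1), (GH3) and (GH2) with equalities. The constants may depend on $x$.

\begin{corr}
\label{cor:main}
A generalized-hyperbolic $f\in\DUC(\Bb)$ is structurally stable if every
$x\in\Bb$ satisfies at least one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm]
\item Its variational equation has exponential dichotomies on $\Zz^+$
and $\Zz^-$.
\item The bounded solutions of its variational equation form a
finite-dimensional space.
\item $\sup_n\dim E^u_{f^n(x)}<\infty$ or $\sup_n\dim E^s_{f^n(x)}<\infty$.
\end{enumerate}
\end{corr}

\begin{proof}
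We check that $f$ has finite type. Suppose that $z=f^n(x)\in\Sigma$. The
space $Df(z)^{-1}E^s_{f(z)}$ strictly contains $E^s_z$, so it contains a
unit vector $v_n\in E^u_z$. By (GH3), the solution through $v_n$ satisfies
$\abs{v_k}\leq CR\lambda^{\abs{k-n}-1}$ for all $k$.

Under (a), there is $C'$ such that every bounded solution satisfies
$\sup_k\abs{v_k}\leq C'\abs{v_0}$. This bounds $\abs n$. For (b), note
that the solution just constructed lies in $E^s$ at all times $k>n$ but
not at time $n$. Hence the solutions belonging to different transition
times are linearly independent. Under (c), the bounded dimension is
monotone along the trajectory by (GH2) and changes at each transition.
\end{proof}

Conversely, finite type implies (a): by \eqref{eq:commute} there are
dichotomies near $\pm\infty$, and they extend to the half-lines because
$Df$ is invertible. So finite type does not depend on the splitting.

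\subsection{Conjugacy on a residual set}

\begin{thm}[Residual structural stability]
\label{thm:residual}
Let $\Bb$ be separable, and let $f\in\DUC(\Bb)$ be generalized hyperbolic.
There are $M,d_0>0$, depending only on $C,\lambda,R,r$, with the following
property. For every $d$-perturbation $g$ with $0<d\leq d_0$ there are dense
$G_\delta$ sets $X_f=f(X_f)$ and $X_g=g(X_g)$ and a homeomorphism
$H:X_f\to X_g$ satisfying \eqref{eq:conj} on $X_f$. The sets $X_f$ and
$X_g$ contain all compact invariant sets of $f$ and $g$, respectively.
\end{thm}

In particular, a single homeomorphism matches all periodic orbits and all
compact invariant sets of the two maps.

\subsection{Infinite products}

\begin{thm}[Structural stability of products]
\label{thm:product}
Let $a_j\in\DUC(\Rr^\nu)$, $j\in\Zz$, be generalized hyperbolic with common
$C,\lambda,R,r$, and let $a_j(0)=0$. For $1\leq p\leq\infty$, define $f$ on
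$\Bb=\ell^p(\Zz,\Rr^\nu)$ by $f(x)_j=a_j(x_j)$. Then the conclusion of
Theorem~\ref{thm:main} holds for $f$, with $M,d_0$ independent of $p$ and
$\nu$.
\end{thm}

The factors may have saddles or horseshoes, and the perturbation may
couple all coordinates. Finite type is not assumed.

\subsection{Two counterexamples}

It was left undecided in \cite{TikDisc} whether the semiconjugacies
constructed there can always be chosen uniformly continuous. They cannot.

\begin{thm}[Failure of uniform stability]
\label{thm:nonuniform}
There are a separable Banach space $\Bb$, a generalized-hyperbolic
$f\in\DUC(\Bb)$ with Lipschitz derivative, and a unit vector $e\in\Bb$
with the following property. If $d>0$ and $g=f-de$, then no uniformly
continuous $H:\Bb\to\Bb$ satisfies $g\circ H=H\circ f$ and
$\norm{H-\Id}_\infty\leq1$.
\end{thm}

The converse to the conjecture, also raised in \cite{TikDisc}, fails for
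an elementary reason.

\begin{prop}
\label{prop:converse}
There is a structurally stable $f\in\DUC(\Rr)$ that is not generalized
hyperbolic.
\end{prop}

\subsection{Scheme of the proofs}

\noindent\textbf{1. Almost projections.}
Let $L$ be the linearized difference operator along a pseudotrajectory.
Averaging truncated Green functions gives an approximate right inverse
$G$ of $L$. The matrix $I-GL$ is then almost a projection.

\medskip
\noindent\textbf{2. Removing the hyperbolic stretches.}
Far from the transition times, the columns of $I-GL$ are small for every
partition of unity. We replace them by zero, and then correct the matrix
to an exact projection $\Pi$. For finite type, $\Pi$ locally depends on
only finitely many terms of the pseudotrajectory.

\medskip
\noindent\textbf{3. Horizontal paths.}
We deform trajectories subject to $\Pi(\bx)\,d\bx=0$. If the Lipschitz
constants at times $\abs m\leq N$ are $O(N)$, then the influence of the
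remaining times during a deformation of length $\tau$ is at most a constant
times $\mu^Ne^{O(N\tau)}$, where $\mu<1$. This gives existence, uniqueness
and continuous dependence.

\medskip
\noindent\textbf{4. Choice of the partition of unity.}
The three stability theorems correspond to three ways of meeting this
growth condition.

\subsection{Future research}

The conjecture remains unproved here for trajectories with infinitely
many transitions along which the Lipschitz constants grow faster than
linearly. On a separable space, Theorem~\ref{thm:residual} confines them
to a meager set. We do not know whether the map of
Theorem~\ref{thm:nonuniform} is structurally stable.

\section{Functional-analytic preliminaries}
\label{sec:prelim}

Throughout Sections~\ref{sec:prelim}--\ref{sec:conjugacies}, $f$ is
generalized hyperbolic. Put
\[
 \mu:=\sqrt\lambda,\qquad
 K:=\max\Bigl\{1+\frac R\mu,\ C^2\sum_{k\in\Zz}(\lambda/\mu)^{\abs k}\Bigr\}.
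\]
Finite products of normed spaces carry the maximum norm.

\subsection{Matrices with exponential decay}

Let $\mathcal X$ and $\mathcal X_\mu$ be the Banach spaces of sequences
$v\in\Bb^\Zz$ for which
\[
 \norm v_\infty:=\sup_n\abs{v_n}\qquad\text{and}\qquad
 \norm v_\mu:=\sup_n\mu^{\abs n}\abs{v_n},
\]
respectively, are finite. Let $\mathcal A$ be the unital Banach algebra of
matrices $T=(T_{n,m})_{n,m\in\Zz}$ with entries in $\mathcal L(\Bb)$ and
\[
 \norm T:=\sum_{k\in\Zz}\mu^{-\abs k}\sup_m\norm{T_{m+k,m}}<\infty.
\]
Each $T\in\mathcal A$ acts on both $\mathcal X$ and $\mathcal X_\mu$ with
operator norm at most $\norm T$. Write $[T]$ for its norm as an operator
from $\mathcal X$ to $\mathcal X_\mu$. Then
\begin{equation}\label{eq:module}
 [T_1TT_2]\leq\norm{T_1}\,[T]\,\norm{T_2}.
\end{equation}

Let $\mathcal P_\delta$ be the set of sequences $\bx\in\Bb^\Zz$ with
$\abs{x_n-f(x_{n-1})}\leq\delta$ for all $n$. They need not be bounded.
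Define $L(\bx)\in\mathcal A$ by
\[
 (L(\bx)v)_n:=v_n-Df(x_{n-1})v_{n-1}.
\]
Thus $\norm{L(\bx)}\leq K$.

\subsection{Symbols and projections}

A map $\beta=(\beta_k)_{\abs k\leq q}:\Bb^2\to\mathcal L(\Bb)^{2q+1}$
assigns to each sequence $\bx$ a band matrix
\[
 B(\bx)_{m+k,m}:=\beta_k(x_m,x_{m+1}),\qquad\abs k\leq q,
\]
whose other entries are zero.

\begin{defin}
A bounded continuous map $\beta$ as above is an
\emph{$(\varepsilon,\delta)$-symbol} if for every $\bx\in\mathcal P_\delta$
there is $G\in\mathcal A$ such that
\begin{equation}\label{eq:symbol}
 \norm G\leq K,\qquad\norm{L(\bx)G-I}\leq\varepsilon,\qquad
 \norm{B(\bx)-(I-GL(\bx))}\leq\varepsilon.
\end{equation}
\end{defin}

No regularity of $G$ as a function of $\bx$ is required.

\begin{lem}
\label{lem:projection}
There is $\varepsilon_0=\varepsilon_0(K)>0$ such that every
$(\varepsilon_0,\delta)$-symbol determines a bounded map
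$\Pi:\mathcal P_\delta\to\mathcal A$, equivariant under the shift of
indices, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item For all $v\in\mathcal X_\mu$,
$\norm v_\mu\leq2\norm{\Pi(\bx)v}_\mu+2K\norm{L(\bx)v}_\mu$.
\item For each $\bx$ there is $S\in\mathcal A$ with $L(\bx)S=I$,
$\Pi(\bx)S=0$ and $\norm S\leq4K$.
\item There is $c=c(K,\mu,q)$ such that, with
$\omega_m:=\abs{\beta(x_m,x_{m+1})-\beta(y_m,y_{m+1})}$,
\[
 \norm{\Pi(\bx)-\Pi(\by)}\leq c\sup_m\omega_m,\qquad
 [\Pi(\bx)-\Pi(\by)]\leq c\sup_m\mu^{\abs m}\omega_m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We omit $\bx$ and write $O(\varepsilon_0)$ for a matrix whose norm is at
most $\varepsilon_0$ times a constant depending only on $K$. Since
\[
 (I-GL)^2-(I-GL)=G(LG-I)L,
\]
the matrix $Z:=4(B^2-B)$ is $O(\varepsilon_0)$. For small $\varepsilon_0$
we have $\norm Z\leq1/2$. Using the binomial series, define
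\[
 \Pi:=\tfrac12I+\bigl(B-\tfrac12I\bigr)(I+Z)^{-1/2}.
\]
The identity $(2B-I)^2=I+Z$ gives $(2\Pi-I)^2=I$, that is, $\Pi^2=\Pi$.
The matrix $\Pi$ depends only on $B$, so it is shift-equivariant. Moreover,
\[
 \Pi=B+O(\varepsilon_0)=I-GL+O(\varepsilon_0).
\]
For small $\varepsilon_0$ this gives $\norm{I-\Pi-GL}\leq1/2$, which
implies (i).

Next, $\Pi G=G(I-LG)+O(\varepsilon_0)=O(\varepsilon_0)$. Hence
$S_0:=(I-\Pi)G$ satisfies $\norm{S_0}\leq2K$ and $\norm{LS_0-I}\leq1/2$
for small $\varepsilon_0$. The matrix $S:=S_0(LS_0)^{-1}$ proves (ii).

Let $B',Z'$ correspond to $\by$. Since $B-B'$ is a band matrix, both
inequalities in (iii) hold for $B-B'$, and therefore for $Z-Z'$ by
\eqref{eq:module}. Telescoping and \eqref{eq:module} give
$[Z^j-Z'^j]\leq j2^{1-j}[Z-Z']$, and the same holds for $\norm\cdot$.
Summing the binomial series proves (iii).
\end{proof}

Since $\beta$ is bounded and continuous, (iii) shows that
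\begin{equation}\label{eq:weak}
 \bx^j\to\bx\text{ coordinatewise in }\mathcal P_\delta
 \quad\Longrightarrow\quad[\Pi(\bx^j)-\Pi(\bx)]\to0.
\end{equation}

\section{Construction of symbols}
\label{sec:symbols}

A \emph{$\delta$-partition} is a locally finite continuous partition of
unity $\varphi=(\varphi_i)$ on $\Bb$, together with points $c_i$ such that
$\abs{x-c_i}\leq\delta$ whenever $\varphi_i(x)\neq0$. We write
$\norm{\varphi(x)-\varphi(x')}_1:=\sum_i\abs{\varphi_i(x)-\varphi_i(x')}$.

\begin{lem}
\label{lem:symbol}
For every $\varepsilon>0$ there are $b\in\mathbb N$ and $\delta,c>0$,
depending only on $\varepsilon,C,\lambda,R,r$, such that every
$\delta$-partition determines an $(\varepsilon,\delta)$-symbol $\beta$,
with $q=b+1$ and $\abs\beta\leq c$, having the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item \textbf{Vanishing.} If $f^j(z)\notin\Sigma$ for $\abs j\leq b$, then
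$\beta=0$ on the ball of radius $\delta$ about $(z,f(z))$.
\item \textbf{Dependence on the partition.}
\[
 \abs{\beta(x,y)-\beta(x',y')}\leq
 c\norm{\varphi(x)-\varphi(x')}_1+c\norm{\varphi(y)-\varphi(y')}_1.
\]
\item \textbf{Uniformity.} The three estimates \eqref{eq:symbol} follow
from bounds on the individual diagonals that depend only on
$\varepsilon,C,\lambda,R,r$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $b$ first and $\delta$ afterwards. The notation $o(1)$ stands
for a quantity whose norm is bounded by a function of
$\delta,b,C,\lambda,R,r$ that tends to zero as $\delta\to0$.

\medskip
\noindent\textbf{Step 1: an approximate right inverse.}
Define the Green function
\[
 \gamma_k(x):=\begin{cases}Df^k(x)P_x,&k\geq0,\\
 -Df^k(x)Q_x,&k<0.\end{cases}
\]
Put $J_0:=\Id$ and $J_k:=0$ for $k\neq0$. Then
\begin{equation}\label{eq:green}
 \norm{\gamma_k(x)}\leq C^2\lambda^{\abs k},\qquad
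 \gamma_k(x)-Df(f^{k-1}(x))\gamma_{k-1}(x)=J_k.
\end{equation}
Set
\[
 \Gamma_k(x):=\sum_i\varphi_i(x)\gamma_k(c_i)\quad(\abs k\leq b),\qquad
 W(x):=\sum_i\varphi_i(x)Df(c_i),
\]
and $\Gamma_k:=0$ for $\abs k>b$. For $\bx\in\mathcal P_\delta$, let
$G_{m+k,m}:=\Gamma_k(x_m)$. Then $\norm G\leq K$. For $-b<k\leq b$,
\eqref{eq:green} gives
\[
 (LG-I)_{m+k,m}=\sum_i\varphi_i(x_m)
 \bigl(Df(f^{k-1}(c_i))-Df(x_{m+k-1})\bigr)\gamma_{k-1}(c_i).
\]
This is $o(1)$, because $f^{\pm1}$ are Lipschitz and $Df$ is uniformly
continuous. For $k=-b$ and $k=b+1$ the entries have norm at most
$RC^2\lambda^b$. All other entries vanish. Hence
\begin{equation}\label{eq:LG}
 \norm{LG-I}\leq2RC^2\lambda^b\mu^{-b-1}+o(1).
\end{equation}
Define
\[
 \beta^0_k(x,y):=J_k-\Gamma_k(x)+\Gamma_{k-1}(y)W(x),\qquad\abs k\leq b+1.
\]
The entry $(I-GL)_{m+k,m}$ is given by the same formula at
$(x_m,x_{m+1})$, with $Df(x_m)$ in place of $W(x_m)$. It therefore equals
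$\beta^0_k(x_m,x_{m+1})+o(1)$ for $\abs k\leq b+1$, and it vanishes for
other $k$.

\medskip
\noindent\textbf{Step 2: $\beta^0$ is small on hyperbolic stretches.}
Write $z_j=f^j(z)$, and suppose that $z_j\notin\Sigma$ for $-b\leq j<b$.
Let $\abs{z'-z}\leq2\delta$ and put $U_k:=Df^k(z)(P_{z'}-P_z)$. Since
$Q_{z'}-Q_z=P_z-P_{z'}$ and $Df^k$ is uniformly continuous,
\[
 \gamma_k(z')-\gamma_k(z)=U_k+o(1),\qquad\abs k\leq b.
\]
In particular, $\norm{U_{\pm b}}\leq2C^2\lambda^b+o(1)$. By
\eqref{eq:commute}, for $\abs k\leq b$,
\[
 U_k=Df^{k+b}(z_{-b})P_{z_{-b}}U_{-b}+Df^{k-b}(z_b)Q_{z_b}U_b,
\]
so $\norm{U_k}\leq4C^4\lambda^b+o(1)$. Taking $z'=c_i$ and averaging, we
obtain
\begin{equation}\label{eq:Gamma}
 \norm{\Gamma_k(x)-\gamma_k(z)}\leq4C^4\lambda^b+o(1),
 \qquad\abs{x-z}\leq\delta.
\end{equation}
This also holds for $\abs k>b$, by \eqref{eq:green}.

Now let $z$ be as in (i). Then \eqref{eq:Gamma} applies at both $z$ and
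$f(z)$, and \eqref{eq:commute} gives
\[
 J_k-\gamma_k(z)+\gamma_{k-1}(f(z))Df(z)=0,\qquad k\in\Zz.
\]
Thus, for small $\delta$, we have
$\abs{\beta^0}\leq\theta:=9RC^4\lambda^b$ on the ball of radius $\delta$
about $(z,f(z))$.

\medskip
\noindent\textbf{Step 3: removing the small columns.}
Put
\[
 \beta:=\Bigl(1-\frac{\theta}{\max\{\theta,\abs{\beta^0}\}}\Bigr)\beta^0.
\]
Then (i) holds. Item (ii) holds for $\beta^0$, and hence for $\beta$,
because the radial retraction onto a ball is $2$-Lipschitz. Since
$\abs{\beta-\beta^0}\leq\theta$,
\begin{equation}\label{eq:B}
 \norm{B-(I-GL)}\leq(2b+3)\mu^{-b-1}\theta+o(1).
\end{equation}
As $\lambda<\mu$, we can choose $b$ and then $\delta$ so that the
right-hand sides of \eqref{eq:LG} and \eqref{eq:B} are at most
$\varepsilon$. Every estimate was obtained diagonal by diagonal, which
gives (iii).
\end{proof}

\section{Horizontal paths}
\label{sec:paths}

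Fix an $(\varepsilon_0,\delta)$-symbol $\beta$ and its projections $\Pi$.
Put $M:=8K$, and choose $d_0>0$ such that
\begin{equation}\label{eq:d0}
 Rd_0\leq\frac12,\qquad r(3Md_0)+d_0\leq\frac{\mu}{8K},\qquad
 (2+R)Md_0\leq\frac\delta8.
\end{equation}
Let $g=f+\Delta$ be a $d$-perturbation with $0<d\leq d_0$. For
$t\in[0,1]$, define
\[
 \Phi_t(\bx)_n:=x_n-f(x_{n-1})-t\Delta(x_{n-1}).
\]
The zeros of $\Phi_0$ and $\Phi_1$ are the trajectories of $f$ and $g$.
Every sequence within uniform distance $Md$ of a zero of some $\Phi_t$
belongs to $\mathcal P_\delta$. If $y_{n-1}$ and $z_{n-1}$ lie within $3Md$
of $x_{n-1}$, then \eqref{eq:d0} gives
\begin{equation}\label{eq:linearize}
 \abs{\bigl(\Phi_t(\by)-\Phi_t(\bz)-L(\bx)(\by-\bz)\bigr)_n}
 \leq\frac{\mu}{8K}\abs{y_{n-1}-z_{n-1}}.
\end{equation}

\begin{lem}[One step]
\label{lem:step}
Let $s,t\in[0,1]$ and $\Phi_s(\bx)=0$. There is $v\in\mathcal X$ such that
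\[
 \Phi_t(\bx+v)=0,\qquad\Pi(\bx)v=0,\qquad\norm v_\infty\leq Md\abs{t-s}.
\]
\end{lem}

\begin{proof}
Take $S$ from Lemma~\ref{lem:projection}(ii), and consider
$w\mapsto w-\Phi_t(\bx+Sw)$ on the ball $\norm w_\infty\leq2d\abs{t-s}$.
By \eqref{eq:linearize} this map is $1/2$-Lipschitz, and its value at $0$
has norm at most $d\abs{t-s}$. It therefore has a fixed point $w$. Put
$v=Sw$.
\end{proof}

\subsection{Paths and regular sequences}

Let $J\subset[0,1]$ be a compact interval. By a \emph{path} we mean a map
$t\mapsto\bx(t)\in\Bb^\Zz$, $t\in J$, such that
\[
 \norm{\bx(t)-\bx(s)}_\infty\leq Md\abs{t-s},\qquad s,t\in J,
\]
and $\Phi_s(\bx(s))=0$ for at least one $s\in J$. Its values lie in
$\mathcal P_\delta$. If $T:J\to\mathcal A$ is continuous with respect to
$[\cdot]$, the Riemann--Stieltjes integral $\int T\,d\bx$ exists in
$\mathcal X_\mu$ and has norm at most $Md\int[T(t)]\,dt$. By
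\eqref{eq:weak}, this applies to $T(t)=\Pi(\bx(t))$.

\begin{defin}
The \emph{error} of a path is
\[
 \mathcal E(\bx):=\sup_{t\in J}\norm{\Phi_t(\bx(t))}_\mu
 +\sup_{s,t\in J}\norm{\int_s^t\Pi(\bx)\,d\bx}_\mu.
\]
The path is \emph{horizontal} if its error is zero.
\end{defin}

\begin{defin}
\label{def:regular}
A sequence $\ba\in\Bb^\Zz$ is \emph{regular} if there are $\rho>0$,
$A\geq1$ and an infinite set $\mathcal N\subset\mathbb N$ with the following
property. For every $N\in\mathcal N$ and every $\abs m\leq N$, the map
$\beta$ is $AN$-Lipschitz on the ball of radius $\rho$ about
$(a_m,a_{m+1})$. A path is regular if all its values are regular.
\end{defin}

Both horizontality and regularity are preserved by shifts of the indices.

\subsection{Comparison of paths}

\begin{lem}
\label{lem:compare}
Let $\ba$ be regular, with data $\rho,A,\mathcal N$. There is $\tau>0$ such
that the following holds. Let $J$ have length at most $\tau$, let
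$t_0\in J$, and let $\bx^j,\by^j$ be paths on $J$. Assume that
\[
 \sup_{t\in J}\norm{\bx^j(t)-\ba}_\infty\leq\rho/2,\qquad
 \mathcal E(\bx^j)+\mathcal E(\by^j)\to0,
\]
and that $x^j_n(t_0)-y^j_n(t_0)\to0$ for each $n$. Then
$\sup_{t\in J}\abs{x^j_n(t)-y^j_n(t)}\to0$ for each $n$.
\end{lem}

The paths $\by^j$ need not be regular or uniformly close to $\ba$.

\begin{proof}
Here $c$ denotes constants depending only on $f$, $\beta$ and $d_0$. Fix
$N\in\mathcal N$ with $N\geq2$ and $AN\geq4\sup\abs\beta/\rho$. We omit the
index $j$ and put
\[
 u(t):=\bigl(\bx(t)-\bx(t_0)\bigr)-\bigl(\by(t)-\by(t_0)\bigr),\qquad
 D(t):=\norm{u(t)}_\mu,
\]
\[
 \eta:=\max_{\abs n\leq N+1}\abs{x_n(t_0)-y_n(t_0)},\qquad
 \mathcal E:=\mathcal E(\bx)+\mathcal E(\by).
\]
We have $\norm{u(t)}_\infty\leq2Md$, and we take $j$ so large that
$\eta\leq Md$.

\medskip
\noindent\textbf{Step 1: freezing the distant coordinates.}
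Let $\widehat x_n(t):=x_n(t)$ for $\abs n<N$, and
$\widehat x_n(t):=x_n(t_0)$ otherwise. The sequence $\widehat\bx(t)$ lies
within $\rho/2$ of $\ba$ and within $Md$ of a zero of some $\Phi_s$. Put
$\widehat\Pi(t):=\Pi(\widehat\bx(t))$. Only columns with $\abs m\leq N$ of
$B(\widehat\bx(t))$ depend on $t$, and those with $\abs m\leq N-2$ agree
with the columns of $B(\bx(t))$. By Lemma~\ref{lem:projection}(iii),
\begin{equation}\label{eq:hat}
 \|\widehat\Pi(t)-\widehat\Pi(s)\|\leq cAN\abs{t-s},\qquad
 [\widehat\Pi(t)-\Pi(\bx(t))]\leq c\mu^N.
\end{equation}
For $\abs m\leq N$ and every $t\in J$,
\[
 \abs{\beta(x_m,x_{m+1})-\beta(y_m,y_{m+1})}
 \leq AN\max_{n=m,m+1}\abs{x_n-y_n}
 \leq AN\bigl(\mu^{-\abs m-1}D+\eta\bigr).
\]
Indeed, the first inequality follows from regularity if the maximum is at
most $\rho/2$, and from the choice of $N$ otherwise. Hence
\begin{equation}\label{eq:hat-y}
 [\widehat\Pi(t)-\Pi(\by(t))]\leq cAN\bigl(D(t)+\eta\bigr)+c\mu^N.
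\end{equation}

\medskip
\noindent\textbf{Step 2: the estimate for $\widehat\Pi u$.}
Since $u(t_0)=0$, integration by parts gives
\begin{align*}
 \widehat\Pi(t)u(t)
 ={}&\int_{t_0}^t(d\widehat\Pi)\,u
 +\int_{t_0}^t\Pi(\bx)\,d\bx-\int_{t_0}^t\Pi(\by)\,d\by\\
 &+\int_{t_0}^t\bigl(\widehat\Pi-\Pi(\bx)\bigr)\,d\bx
 -\int_{t_0}^t\bigl(\widehat\Pi-\Pi(\by)\bigr)\,d\by.
\end{align*}
By \eqref{eq:hat} and \eqref{eq:hat-y},
\begin{equation}\label{eq:Pi-u}
 \|\widehat\Pi(t)u(t)\|_\mu
 \leq\mathcal E+cAN\eta+c\mu^N+cAN\abs{\int_{t_0}^tD(s)\,ds}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the estimate for $Lu$.}
Let $\abs n\leq N$. Both $x_{n-1}(t)$ and $y_{n-1}(t)$ lie within $3Md$ of
$\widehat x_{n-1}(t)$. At the indices $n$ and $n-1$, the sequence $u$
differs from $\bx-\by$ by at most $\eta$. Thus \eqref{eq:linearize} gives
\[
 \abs{(L(\widehat\bx)u)_n}\leq\abs{\Phi_t(\bx)_n}+\abs{\Phi_t(\by)_n}
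 +\frac\mu{8K}\abs{u_{n-1}}+c\eta.
\]
For $\abs n>N$ we use $\norm u_\infty\leq2Md$. Altogether,
\begin{equation}\label{eq:L-u}
 \norm{L(\widehat\bx(t))u(t)}_\mu\leq\mathcal E+\frac{D(t)}{8K}+c\eta+c\mu^N.
\end{equation}

\medskip
\noindent\textbf{Step 4: conclusion.}
Insert \eqref{eq:Pi-u} and \eqref{eq:L-u} into
Lemma~\ref{lem:projection}(i) at $\widehat\bx(t)$, and absorb the term
$D(t)/4$. Gronwall's inequality gives
\[
 \sup_JD\leq c\bigl(\mathcal E+AN\eta+\mu^N\bigr)e^{cAN\tau}.
\]
Choose $\tau$, independently of $N$, so that $\mu e^{cA\tau}<1$. For fixed
$N$, both $\mathcal E$ and $\eta$ tend to zero as $j\to\infty$. Therefore
$\limsup_j\sup_JD\leq c(\mu e^{cA\tau})^N$. Letting $N\to\infty$ in
$\mathcal N$ shows that $\sup_JD\to0$, which proves the lemma.
\end{proof}

\begin{corr}[Uniqueness and continuous dependence]
\label{cor:dependence}
Let $\bx$ be a regular horizontal path on $J$, and let $\by^j$ be horizontal
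paths on $J$. If $\by^j(t)\to\bx(t)$ coordinatewise for one $t\in J$, then
this holds for every $t\in J$. In particular, a horizontal path that agrees
with $\bx$ at one time coincides with it.
\end{corr}

\begin{proof}
For $s\in J$, apply Lemma~\ref{lem:compare} with $\ba=\bx(s)$ and
$\bx^j=\bx$ on a small neighborhood of $s$ in $J$. Convergence holds either
at all points of this neighborhood or at none. The claim follows because
$J$ is connected.
\end{proof}

\subsection{Existence}

\begin{lem}
\label{lem:existence}
Let $t_0\in\{0,1\}$ and $\Phi_{t_0}(\ba)=0$. If every sequence within
uniform distance $Md$ of $\ba$ is regular, then there is a regular
horizontal path on $[0,1]$ with $\bx(t_0)=\ba$.
\end{lem}

\begin{proof}
We first prove local existence, for any $t_0\in[0,1]$ and any regular zero
$\ba$ of $\Phi_{t_0}$. Let $J$ have endpoint $t_0$ and length at most
$\min\{\tau,\rho/(2Md)\}$. Divide $J$ into $j$ equal parts. Starting from
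$\ba$, apply Lemma~\ref{lem:step} successively and interpolate linearly.
This gives a path $\bx^j$ that stays within $\rho/2$ of $\ba$ and satisfies
$\norm{\Phi_t(\bx^j(t))}_\infty\leq c/j$. By
Lemma~\ref{lem:projection}(iii),
\[
 [\Pi(\bx^j(t))-\Pi(\bx^j(s))]\leq\omega(\abs{t-s}),\qquad
 \omega(h):=c\inf_{N\in\mathcal N}\bigl(ANh+\mu^N\bigr),
\]
and $\omega(h)\to0$ as $h\to0$. The direction of each segment is
annihilated by the value of $\Pi$ at its initial vertex. Hence
$\mathcal E(\bx^j)\leq c/j+Md\,\omega(1/j)\to0$.

Lemma~\ref{lem:compare}, applied to any two subsequences, shows that each
coordinate of $\bx^j$ is uniformly Cauchy. The limit $\bx$ is a path with
$\Phi_t(\bx(t))=0$. The common modulus $\omega$ shows that the
Riemann--Stieltjes sums for $\int\Pi(\bx^j)\,d\bx^j$ converge uniformly in
$j$. Each fixed sum converges in $\mathcal X_\mu$ to the corresponding sum
for $\bx$. This follows from \eqref{eq:weak}, since the increments of
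$\bx^j$ are bounded in $\mathcal X$ and converge in $\mathcal X_\mu$. Thus
$\bx$ is horizontal.

Under the assumptions of the lemma, every path starting at $\ba$ is regular.
By Corollary~\ref{cor:dependence}, the horizontal paths starting at $\ba$
agree on their common domains. The Lipschitz bound extends their union to a
horizontal path on a closed interval. By local existence at its endpoint,
this interval is $[0,1]$.
\end{proof}

\section{Conjugacies}
\label{sec:conjugacies}

\begin{thm}[Holonomy]
\label{thm:holonomy}
In the setting of Section~\ref{sec:paths}, there are sets
$\mathcal R_f=f(\mathcal R_f)$ and $\mathcal R_g=g(\mathcal R_g)$ in $\Bb$
and a homeomorphism $H:\mathcal R_f\to\mathcal R_g$ satisfying
\eqref{eq:conj}. For $F\in\{f,g\}$, the set $\mathcal R_F$ contains every
point $x$ such that all sequences within uniform distance $Md$ of
$(F^n(x))_{n\in\Zz}$ are regular.
\end{thm}

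\begin{proof}
Let $\mathcal R_f$ and $\mathcal R_g$ be the sets of the points $x_0(0)$ and
$x_0(1)$, where $\bx$ ranges over the regular horizontal paths on $[0,1]$.
Put $H(x_0(0)):=x_0(1)$. Since $f$ and $g$ are homeomorphisms, each of their
trajectories is determined by its zeroth term and depends on it
continuously in every coordinate. Corollary~\ref{cor:dependence}, used at
$t=0$, shows that $H$ is well defined and continuous. Used at $t=1$, it
shows that $H$ is injective and has a continuous inverse. Shifting the
indices gives the invariance of the two sets and $g\circ H=H\circ f$. The
Lipschitz bound for paths gives $\abs{H(x)-x}\leq Md$. The last assertion is
Lemma~\ref{lem:existence}.
\end{proof}

From now on, $b$ and $\delta$ are given by Lemma~\ref{lem:symbol} with
$\varepsilon=\varepsilon_0$. Then $M$ and $d_0$ in \eqref{eq:d0} depend only
on $C,\lambda,R,r$. In particular, they do not depend on the
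$\delta$-partition, which may be chosen after $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By paracompactness, $\Bb$ has a locally finite open cover by sets of
diameter at most $\delta$. Normalizing the distances to their complements
gives a $\delta$-partition consisting of locally Lipschitz functions. By
Lemma~\ref{lem:symbol}(ii), its symbol $\beta$ is locally Lipschitz.

Let $\ba$ lie within $2Md\leq\delta/2$ of a trajectory of $f$. By finite
type and Lemma~\ref{lem:symbol}(i), $\beta$ vanishes on the ball of radius
$\delta/2$ about $(a_m,a_{m+1})$ for all but finitely many $m$. Near each of
the remaining pairs, $\beta$ is Lipschitz. Hence $\ba$ is regular.

By Lemma~\ref{lem:step}, every trajectory of $g$ lies within $Md$ of a
trajectory of $f$. Theorem~\ref{thm:holonomy} therefore gives
$\mathcal R_f=\mathcal R_g=\Bb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
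We adapt the partition to countably many trajectories of $f$ and $g$.

\medskip
\noindent\textbf{Step 1: the partition.}
Let $V\subset\Bb$ be countable and dense. Choose a sequence $(F_s,p_s)$ in
which every element of $\{f,g\}\times V$ occurs infinitely often. We list
points $c_1,c_2,\ldots$ in consecutive blocks. If $l$ points have been
listed before stage $s$, put $N_s:=l+3$ and append the points $F_s^n(p_s)$,
$\abs n\leq N_s+1$. Their indices are at most $3N_s$. Define
\[
 \psi_0:=0,\qquad
 \psi_i(x):=\max_{1\leq k\leq i}
 \min\Bigl\{1,\Bigl(2-\frac{2\abs{x-c_k}}\delta\Bigr)_+\Bigr\},\qquad
 \varphi_i:=\psi_i-\psi_{i-1}.
\]
On the ball of radius $\delta/2$ about $c_k$, we have $\psi_k=1$ and
$\varphi_i=0$ for $i>k$. Since the points $c_k$ are dense, $\varphi$ is a
$\delta$-partition. On this ball,
\begin{equation}\label{eq:partition}
 \norm{\varphi(x)-\varphi(x')}_1\leq\frac{4k}\delta\abs{x-x'}.
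\end{equation}

\medskip
\noindent\textbf{Step 2: regular trajectories are residual.}
Let $k(x):=\min\{i:\abs{x-c_i}<\delta/8\}$. For $F\in\{f,g\}$, put
\[
 \mathcal G_F:=\Bigl\{x:\max_{\abs n\leq N+1}k(F^n(x))\leq3N
 \text{ for infinitely many }N\Bigr\}.
\]
The sets $\{x:k(x)\leq l\}$ are open, so $\mathcal G_F$ is a $G_\delta$ set.
It contains $V$ by construction. It also contains every compact
$F$-invariant set, since $k$ is bounded on compact sets.

Let $x\in\mathcal G_F$, and let $\ba$ lie within $Md\leq\delta/8$ of
$(F^n(x))$. The ball of radius $\delta/4$ about $a_n$ is contained in the
ball of radius $\delta/2$ about $c_{k(F^n(x))}$. By \eqref{eq:partition} and
Lemma~\ref{lem:symbol}(ii), $\ba$ is regular. Hence
$\mathcal G_F\subset\mathcal R_F$ in Theorem~\ref{thm:holonomy}.

\medskip
\noindent\textbf{Step 3: invariant $G_\delta$ sets.}
Put $\mathcal G_F':=\bigcap_{n\in\Zz}F^n(\mathcal G_F)$ and
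\[
 X_f:=\mathcal G_f'\cap H^{-1}(\mathcal G_g'),\qquad
 X_g:=H(X_f)=\mathcal G_g'\cap H(\mathcal G_f').
\]
These sets are invariant. The set $H^{-1}(\mathcal G_g')$ is a countable
intersection of relatively open dense subsets of $\mathcal R_f$, and
$\mathcal R_f$ contains the dense $G_\delta$ set $\mathcal G_f'$. By Baire's
theorem, $X_f$ is a dense $G_\delta$ subset of $\Bb$. If $\Lambda$ is compact
and $f$-invariant, then $\Lambda\subset\mathcal G_f'$, and $H(\Lambda)$ is
compact and $g$-invariant. Thus $\Lambda\subset X_f$. The same arguments
apply to $X_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The product belongs to $\DUC(\Bb)$ and is generalized hyperbolic with the
constants of the factors \cite[Proposition~4(P4)]{TikGH}. Products of tent
functions on a fine grid give a $\delta$-partition of $\Rr^\nu$ that is
globally Lipschitz with respect to $\norm\cdot_1$. Let $\beta^{(j)}$ be the
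resulting symbol of $a_j$. Let $\beta_k(x,y)$ be the block-diagonal operator
on $\Bb$ with blocks $\beta_k^{(j)}(x_j,y_j)$.

The norm of a block-diagonal operator is the supremum of the norms of its
blocks. Each coordinate of a $\delta$-pseudotrajectory of $f$ is a
$\delta$-pseudotrajectory of the corresponding factor. By
Lemma~\ref{lem:symbol}(iii), the block-diagonal matrix $G$ formed from those
of the factors satisfies \eqref{eq:symbol}. Thus $\beta$ is an
$(\varepsilon_0,\delta)$-symbol of $f$. It is globally Lipschitz by
Lemma~\ref{lem:symbol}(ii), so every sequence is regular.
Theorem~\ref{thm:holonomy} completes the proof.
\end{proof}

\section{The counterexamples}
\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
We construct a function whose level sets cannot be moved onto one another
uniformly continuously, and encode it in a nonlinear shift.

\medskip
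\noindent\textbf{Step 1: a function without critical points.}
Let $Y:=\ell^2\times c_0\times\Rr$, with elements $y=(a,v,u)$. Put
\[
 \Psi_0(a,v):=\frac{\sum_ia_i\abs{a_i}\sin v_i}{1+\abs a^2},\qquad
 m(a,v):=\frac{\sum_ia_i^2\cos v_i}{1+\abs a^2}.
\]
The maps $a\mapsto(a_i\abs{a_i})$ and $a\mapsto(a_i^2)$ from $\ell^2$ to
$\ell^1$ have $2$-Lipschitz derivatives of norm at most $2\abs a$. It follows
that $\Psi_0$ and $m$ have bounded Lipschitz derivatives, and
\[
 \norm{\partial_a\Psi_0}\leq4/\abs a,\qquad
 \norm{\partial_v\Psi_0}\geq m,\qquad\norm{\partial_vm}\leq1.
\]
Choose a smooth $\chi:\Rr\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$
on $[1/2,\infty)$. Choose a smooth $\zeta$ with $\zeta(u)=u$ on $[-1,1]$,
$0\leq\zeta'\leq1$, and $\zeta'$ compactly supported. Define
\[
 \Psi(a,v,u):=\Psi_0(a,v)+u-\chi(m(a,v))\zeta(u).
\]
Then $\partial_u\Psi\geq1-\chi(m)$. If $1-\chi(m)$ is sufficiently small,
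then $m>1/4$ and $\chi'(m)$ is small, so $\norm{\partial_v\Psi}\geq1/8$.
Hence $\inf_Y\norm{D\Psi}>0$. We can therefore choose uniformly bounded
vectors $p(y)\in Y$ with $D\Psi(y)p(y)=1$.

\medskip
\noindent\textbf{Step 2: the diffeomorphism.}
Let $\Bb:=c_0(\Zz,Y\times\Rr)$ and $f(x)_{j+1}:=f_j(x_j)$, where
\[
 f_j(y,z):=\begin{cases}(2y,\,z/2),&j<0,\\
 (y,\,z+\Psi(y)),&j=0,\\ (y/2,\,2z),&j>0.\end{cases}
\]
Then $f\in\DUC(\Bb)$ and $Df$ is Lipschitz. At a point with entries
$x_j=(y_j,z_j)$, split the $j$th copy of $Y\times\Rr$ as follows:
\[
\begin{aligned}
 E^s&=\Rr\cdot\bigl(4^jp(2^{-j}y_j),\,-1\bigr),&\quad E^u&=Y\times\{0\},
 &\quad j&\leq0,\\
 E^s&=Y\times\{0\},&\quad E^u&=\Rr\cdot\bigl(4^{1-j}p(2^{j-1}y_j),\,1\bigr),
 &\quad j&\geq1.
\end{aligned}
\]
The projections are uniformly bounded, and the argument of $p$ does not
change when an entry is moved by $f$. For $j<0$, the map $Df_j$ sends the
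displayed generator to one half of the next one. For $j>0$, it sends the
generator to twice the next one. Finally, $Df_0(p,-1)=(p,0)$ and
$Df_0^{-1}(p,1)=(p,0)$. These relations give (GH2) and (GH3) with
$\lambda=1/2$.

\medskip
\noindent\textbf{Step 3: the obstruction.}
Let $e$ have the single nonzero entry $e_1=(0,1)$. Then $g=f-de$ is obtained
by replacing $\Psi$ with $\Psi-d$. Suppose that $g\circ H=H\circ f$,
$\norm{H-\Id}_\infty\leq1$, and $H$ has a modulus of continuity $\omega$.

For $a\in\ell^2$ with $\abs a=T$, let $x$ have the single nonzero entry
$x_0=((a,0,0),0)$. Since $\Psi(a,0,0)=0$, the $f$-trajectory of $x$ is
bounded. So is the $g$-trajectory of $H(x)$. Write
$H(x)_0=((a',v',u'),z')$. Boundedness in negative time forces $z'=0$, and
boundedness in positive time then forces $\Psi(a',v',u')=d$.

We have $\abs{a'-a},\abs{v'},\abs{u'}\leq1$ and $\cos1>1/2$. For large $T$,
this gives $m(a',v')\geq1/2$ and hence $\Psi_0(a',v')=d$. Fix such a $T$ with
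$4/(T-1)\leq d/2$. Then $\Psi_0(a,v')\geq d/2$.

Take $a=TN^{-1/2}(\sigma_1,\ldots,\sigma_N,0,\ldots)$ with
$\sigma\in\{-1,1\}^N$, and write $v'=v'(\sigma)$. We obtain
\[
 \frac1N\sum_{i=1}^N\sigma_i\sin v_i'(\sigma)\geq\frac d2.
\]
Average over $\sigma$. In the $i$th term, pair the vectors $\sigma$ that
differ only in the $i$th sign. The corresponding points $x$ are at distance
$2TN^{-1/2}$, so the average is at most $\frac12\omega(2TN^{-1/2})$. This is a
contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $\phi$ be smooth and supported in $[-1,1]$, with $\phi(0)=0$,
$\phi'(0)=1$ and $\phi'(s)<1$ for $s\neq0$. Then $\abs\phi\leq1$. Put
\[
 \mathcal I:=\{4^k+l:k\geq1,\ 0\leq l\leq k\},\qquad
 f(x):=2x-\sum_{n\in\mathcal I}\phi(x-2^n).
\]
Then $f'\geq1$ and $f\in\DUC(\Rr)$. The trajectory $(2^n)$ contains
arbitrarily long segments on which $f'=1$. Condition (GH3) fails at their
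midpoints, so $f$ is not generalized hyperbolic.

Let $g$ be a $d$-perturbation with $d\leq1/2$, possibly $g=f$. The uniform
limit $h_g:=\lim2^{-n}g^n$ is continuous and nondecreasing. It satisfies
$h_g\circ g=2h_g$ and $\norm{h_g-\Id}_\infty\leq3/2$. Suppose that $h_g$
equals a constant $\xi$ on a nondegenerate interval $J$. Then $g^n(J)$ lies
within $3/2$ of $2^n\xi$. It therefore meets the support of $f-2\Id$ only for
a set of $n\geq0$ of density zero. At these times its length is multiplied by
at least $1/2$, and at all other times by at least $3/2$. This contradicts
the boundedness of the lengths. Hence $h_g$ is a homeomorphism, and
$H:=h_g^{-1}\circ h_f$ is a conjugacy with $\norm{H-\Id}_\infty\leq3$.

Given $\varepsilon>0$, there is $\kappa>0$ such that
$\abs{f(x)-f(y)}\geq\abs{x-y}+\kappa$ whenever $\abs{x-y}\geq\varepsilon$.
If $d<\kappa$ and $\abs{H(x)-x}\geq\varepsilon$, then
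$\abs{H(f^n(x))-f^n(x)}\geq\varepsilon+n(\kappa-d)$ for all $n\geq0$, which is
impossible. Thus $\norm{H-\Id}_\infty\leq\varepsilon$.
\end{proof}

\end{document}
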